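\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\Har}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hs}{\operatorname{hs}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{The inversion operator and hidden symmetry on discriminant cones
and simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
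The minimal representation of $O(n,2)$ provides the light cone with a
holomorphic semigroup, a unitary inversion, and an irreducible algebra of
differential operators that the inversion preserves. We construct these
objects on the hypersurface $q_1^2+\dots+q_m^2=\delta(y)$, where $\delta$ is
the discriminant of any finite Coxeter group. The algebraic part extends to
complex reflection groups whose reflections have order two, and so to every
simple singularity of dimension at least two. Conversely, among all
Brieskorn--Pham singularities, and among all isolated weighted homogeneous
hypersurface singularities of corank at most two, only those of type $ADE$
carry such a structure.

\vspace{1ex}
{\it Mathematics Subject Classifications}: Primary 22E30, 16S32;
Secondary 14B05, 20F55, 33C52, 42B10.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Inversion on a singular cone}

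Let $V$ be a Hermitian vector space of dimension $r$. Let $W\ne\{1\}$ be a
finite subgroup of $U(V)$ generated by reflections, and assume that all its
reflections have order two. Finite Coxeter groups are examples. Choose a
linear form $\alpha_H$ for each of the $N$ reflecting hyperplanes $H$, and set
$$
\Pi:=\prod_H\alpha_H,\qquad \delta:=\Pi^2 .
$$
The discriminant $\delta$ is a reduced polynomial on $V/W\simeq\C^r$. We
define the \emph{discriminant cone}
\begin{equation}\label{cone}
X=X_{W,m}:=\{(y,q)\in V/W\times\C^m:\ q_1^2+\dots+q_m^2=\delta(y)\}.
\end{equation}
Its coordinate ring $\C[X]$ is graded by the degree on $V$ and $\deg q_i=N$.
We write $\D(X)$ for the ring of all differential operators on $\C[X]$.

For $W=A_1\times A_1$, the variety $X$ is the complexified light cone. On its
real forward half, Kobayashi and Mano \cite{KM} realized a holomorphic
semigroup and a unitary inversion by Bessel kernels. The inversion turns the
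coordinate functions into commuting differential operators of second order.
Behind this lies the minimal representation of the conformal group, which is
not available for other cones. This leads to:

\begin{question}
Which singular cones have an inversion that turns functions into
differential operators?
\end{question}

Our first two theorems show that all discriminant cones do.

\begin{maintheorem}[see Theorem \ref{thm:adjoint}]\label{A}
Let $m\ge2$. There is a Hermitian inner product on $\C[X]$, with mutually
orthogonal homogeneous components, for which the adjoint of every
differential operator is a differential operator. In particular, $\C[X]$ is
a simple $\D(X)$-module.
\end{maintheorem}

Thus each $u\in\C[X]$, viewed as a multiplication operator, has an adjoint
$u^*\in\D(X)$, and these adjoints commute with each other.

Suppose now that $W$ is a Coxeter group acting on a real form $V_\R$, and take
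the $\alpha_H$ real. Let $X_\R$ be the image of $V_\R\times S^{m-1}$ under
$(x,\omega)\mapsto(Wx,\Pi(x)\omega)$, with the measure $d\mu$ proportional to
$|\Pi(x)|^{m-1}dx\,d\omega$. Put $s:=|x|^2\in\C[X]$ and
$$
D:=\tfrac12(s^*-s),\qquad \nu:=\tfrac12\bigl(r+(m-1)N\bigr).
$$

\begin{maintheorem}[see Theorem \ref{thm:semigroup}]\label{B}
Let $m\ge2$. The operator $D$ generates a holomorphic semigroup $e^{tD}$ on
$L^2(X_\R)$, whose kernel is the series \eqref{kernel} of Bessel functions of
$W$. The boundary value $\F:=e^{\pi i\nu/2}e^{\pi iD/2}$ is unitary and
satisfies $\F^4=\operatorname{id}$. Conjugation by $\F$ is an automorphism of
$\D(X)$, and
$$
\F\,u\,\F^{-1}=i^{\,d}\,u^*
$$
for every real homogeneous $u\in\C[X]$ of degree $d$.
\end{maintheorem}

The third theorem answers the question for two classes of isolated
hypersurface singularities. We grade them so that the equation has weight
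one.

\begin{maintheorem}[see Section \ref{sec:ADE}]\label{C}
Let $X$ be one of the following hypersurfaces:

{\rm (a)} $q_1^2+\dots+q_m^2=g(y_1,y_2)$, where $m\ge1$ and $g$ is reduced and
weighted homogeneous with weights $w_1,w_2\in(0,\frac12]$;

{\rm (b)} $y_1^{a_1}+\dots+y_n^{a_n}=0$, where $n\ge3$ and all $a_i\ge2$.

\noindent
Then the following conditions are equivalent:

{\rm (i)} $\C[X]$ has an inner product as in Theorem \ref{A}.

{\rm (ii)} $\C[X]$ is a simple $\D(X)$-module.

{\rm (iii)} $\D(X)$ contains a nonzero operator of negative degree.

{\rm (iv)} $X$ is a simple singularity, that is, of type $A$, $D$ or $E$.
\end{maintheorem}

Every simple singularity of dimension at least two occurs in (a). For
example, $y_1^2+y_2^2+y_3^3+y_4^5=0$ satisfies (i), whereas
$y_1^2+y_2^2+y_3^3+y_4^6=0$ has no differential operator of negative degree,
although both singularities are rational.

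\subsection{Comparison with the light cone and its deformations}

Three known transforms are special cases of $\F$, up to rescaling:
$$
\begin{array}{c|c|c}
W & X & \F\\ \hline
A_1 & \C^m & \text{Fourier transform (cf.\ \cite{Ho})}\\
A_1\times A_1 & q\cdot q=y_1y_2 & \text{inversion for $O(m+2,2)$ \cite{KM}}\\
I_2(n) & q_0^2+q\cdot q=s^n & \F_{0,2/n}\text{ on }\R^{m+1}\text{ \cite{BKO}}
\end{array}
$$
The second line has been extended in two directions. The first keeps a large
Lie group and passes to $O(p,q)$ \cite{KM2} or to Jordan algebras
\cite{HKM,HKMO}; see \cite{Ko} for a survey. The second is the
$(k,a)$-deformation of Ben Sa\"{\i}d, Kobayashi and {\O}rsted \cite{BKO},
which is built on a representation of $\mathfrak{sl}_2$. The values $a=2/n$
are known to be special, and the kernels are then related to dihedral Bessel
functions \cite{CDL,GIT}. Theorems \ref{A} and \ref{B} show that for $k=0$
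and these values the hidden symmetry survives, as the ring of differential
operators of the singularity $A_{n-1}$.

\subsection{Differential operators on singular cones}

For the light cone, $\D(X)$ is the quotient of the enveloping algebra by the
Joseph ideal \cite{LSS}. Simplicity of the module $\C[X]$ is known for
quotients by finite groups \cite{Ka}, which cover the simple \emph{surface}
singularities, and for the classical rings of invariants \cite{LS}. It fails
for the cone over a cubic curve \cite{BGG}, for cones over del Pezzo surfaces
of low degree \cite{Ma}, and for cones over smooth hypersurfaces of degree at
least three \cite{HLS}. As far as we know, the implication
(iv)$\Rightarrow$(ii) is new in dimension at least three, apart from the
quadrics.

We borrow three ideas. The shift identity in Section \ref{sec:prelim} is due
to Heckman \cite{He} for Coxeter groups and to Berest and Chalykh \cite{BC}
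for complex groups. Recognizing a differential operator by nilpotent
commutators with a dual commutative algebra is the bispectral method used for
quasi-invariants in \cite{BEG}. The use of tangent lines in Subsection
\ref{sec:cubic} is modelled on \cite{HLS}. The main new step is to combine
the Dunkl theories of all multiplicities $\ell+\frac{m-1}2$
$(\ell\in\mathbb N)$ on one variety, and to control \emph{all} differential
operators on it by a symbol which ignores the sphere variable $\omega$.

We do not prove that the ring $\D(X)$ is simple or finitely generated, and we
do not decide whether Theorem \ref{C} holds for every isolated weighted
homogeneous hypersurface singularity.

\vspace{1ex}
Section \ref{sec:prelim} collects what we need on Dunkl operators. The symbol
just mentioned is studied in Section \ref{sec:symbol}. Theorems \ref{A},
\ref{B} and \ref{C} are then proved in Sections \ref{sec:adjoint},
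\ref{sec:semigroup} and \ref{sec:ADE}, respectively.

Notation: $\mathbb N=\{0,1,2,\dots\}$, $P=\C[V]$,
$\Sph=\{\omega\in\C^m:\omega\cdot\omega=1\}$. We denote by $\Har_\ell$ the
space of spherical harmonics of degree $\ell$, regarded as functions on
$\Sph$. The character of $W$ on $\C\Pi$ is $\sgn$.

\section{Preliminary results on Dunkl operators}\label{sec:prelim}

\subsection{The Fischer product}

Let $x_1,\dots,x_r$ be orthonormal coordinates on $V$, and $\sigma_H$ the
reflection in $H$. The Dunkl operators
$$
T_i(c):=\partial_i+c\sum_H\frac{\partial_i\alpha_H}{\alpha_H}(1-\sigma_H)
$$
preserve $P$ and commute \cite{Du,DO}. For $f\in P$ we set
$f_c^\dagger:=\bar f(T_1(c),\dots,T_r(c))$, where the bar conjugates the
coefficients. For real $c$,
$$
(f,g)_c:=(g_c^\dagger f)(0)
$$
is a $W$-invariant Hermitian form on $P$, its homogeneous components are
orthogonal, and $f_c^\dagger$ is adjoint to multiplication by $f$ \cite{DO}.
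The form is positive definite for $c\ge0$. Indeed, $\sum x_iT_i(c)$ acts in
degree $d>0$ as the invertible operator $d+c\sum(1-\sigma_H)$. So the form is
nondegenerate for all $c\ge0$, and it is positive at $c=0$.

Conjugation by $\Pi^c=\delta^{c/2}$, which we treat as $W$-invariant, turns
$T_i(c)$ into
$\partial_i-c\sum_H\frac{\partial_i\alpha_H}{\alpha_H}\sigma_H$. Let $f$ be
homogeneous of degree $d$. Substitute these operators into $\bar f$, move all
group elements to the right, and replace them by $1$. The result is a
differential operator $L_f(c)$ on $\{\Pi\ne0\}$. It has degree $-d$ and order
$d$, depends polynomially on $c$, and has principal symbol $\bar f(\xi)$.
Replacing the group elements by their signs instead gives $L_f(-c)$. Hence,
for $g\in P^W$,
\begin{equation}\label{Lf}
L_f(c)(\Pi^cg)=\Pi^cf^\dagger_cg,\qquad
L_f(-c)(\Pi^{c+1}g)=\Pi^cf^\dagger_c(\Pi g).
\end{equation}

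\subsection{The symmetry $c\leftrightarrow1-c$}

At a point of $V$ lying on exactly one reflecting hyperplane, we have local
coordinates $(z,y')$ such that $z=\Pi$ and $(z^2,y')$ are local coordinates
on $V/W$. We include a proof of the following known identity \cite{He,BC}.

\begin{lem}\label{lem:shift}
If $f\in P^W$ is homogeneous, then $L_f(c)=L_f(1-c)$. Consequently,
\begin{equation}\label{shift}
(\Pi g,\Pi h)_c=(\Pi,\Pi)_c\,(g,h)_{c+1}\qquad(g,h\in P^W).
\end{equation}
\end{lem}

\begin{proof}
We may assume $2c\notin\mathbb Z$. By \eqref{Lf}, the operator
$Z:=L_f(c)-L_f(1-c)$ preserves both $\Pi^cP^W$ and $\Pi^{1-c}P^W$. Thus
$\Pi^{-c}Z\Pi^c$ and $\Pi^{c-1}Z\Pi^{1-c}$ have polynomial coefficients on
$V/W$. In the above coordinates, expand
$$
Z=\sum_jz^{2j}a_j(\theta,y',\partial_{y'}),\qquad\theta=z\partial_z .
$$
For $j>0$, the polynomial $a_{-j}$ must vanish at the $2j$ distinct values
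$\theta=c+2l$ and $\theta=1-c+2l$ $(0\le l<j)$. So its contribution to the
principal symbol is divisible by the symbol of $\theta^{2j}$, which cancels
the pole $z^{-2j}$. The principal symbol of $Z$ is therefore regular outside
codimension two, hence polynomial in $x$. As $Z$ has degree $-d$ and order
less than $d$, this polynomial has negative degree in $x$. Thus $Z=0$.

Now \eqref{Lf} gives $h_c^\dagger(\Pi g)=\Pi\,h^\dagger_{c+1}g$. Pairing with
$\Pi$ yields \eqref{shift}.
\end{proof}

\section{The horizontal symbol}\label{sec:symbol}

\subsection{Result of the section}

In this section $g$ is any nonconstant reduced polynomial on $\C^r$, $m\ge2$,
and
$$
X:=\{q\cdot q=g(y)\},\qquad Y:=\{z^2=g(y)\},\qquad Y^\circ:=Y\cap\{z\ne0\}.
$$
By a \emph{symbol} on a variety we mean a regular function on the cotangent
bundle of its smooth locus.

The map $Y^\circ\times\Sph\to X$, $(y,z,\omega)\mapsto(y,z\omega)$, is an
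unramified double covering of $\{g\ne0\}$. Hence a nonzero $A\in\D(X)$ lifts
to a differential operator on $Y^\circ$ with coefficients in $\D(\Sph)$. We
call its order on $Y^\circ$ the \emph{horizontal order} of $A$, and its
principal symbol
$$
\hs(A)\in\C[T^*Y^\circ]\otimes\D(\Sph)
$$
the \emph{horizontal symbol}. If $A$ is a nonzero symbol on $X$, we define
$\hs(A)\in\C[T^*Y^\circ]\otimes\C[T^*\Sph]$ likewise, as the part of top
degree along the fibres of $T^*Y^\circ$.

\begin{prop}\label{prop:regular}
In both cases, $\hs(A)$ extends regularly to $T^*Y_\reg$.
\end{prop}

Suppose $g=\delta$. The map $V\to Y$ given by $z=\Pi(x)$ is a local
isomorphism outside codimension two, so we may use $V$ in place of $Y$. If
$A\in\D(X)$ is homogeneous of degree $e$ and has horizontal order $j$, we
call $e+j$ the \emph{level} of $A$. By Proposition \ref{prop:regular},
$\hs(A)$ is a polynomial in $x\in V$, and its degree in $x$ is $e+j$. Hence:

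\begin{cor}\label{cor:level}
A nonzero homogeneous differential operator on $X_{W,m}$ has nonnegative
level.
\end{cor}

\subsection{Proof of Proposition \ref{prop:regular}}

Near a smooth point of $\{g=0\}$, take local coordinates $(g,y')$ on $\C^r$.
Then $(z,y')$ are coordinates on $Y$. Also, $(q,y')$ are coordinates on $X$,
valid in a neighbourhood of $q=0$.

Let $A$ be a differential operator of horizontal order $j$. Expanding its
coefficients in Taylor series in $q$, we write
$$
A=\sum_{e,\beta}A_{e,\beta}(y')\,\partial_{y'}^\beta ,
$$
where $A_{e,\beta}(y')$ is an element of degree $e$ in the Weyl algebra
$\D(\C^m)$. In the polar coordinates $q=z\omega$, it has the form
$z^ea(\theta)$, where $\theta=z\partial_z$ and $a$ is a polynomial with
coefficients in $\D(\Sph)$. The degree of $a$ is at most $l:=j-|\beta|$.
Since $q\cdot q=z^2$, we get
$$
\ad(q\cdot q)^{l+1}A_{e,\beta}(y')=0 .
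$$
The operators $q\cdot q$, $\sum\partial_{q_i}^2$ and their commutator span a
copy of $\mathfrak{sl}_2$. It acts locally finitely on $\D(\C^m)$ by
commutators, and the weight of an element is its degree. In a
finite-dimensional $\mathfrak{sl}_2$-module, the $|e|$-th power of the
raising operator is injective on a weight space of weight $e<0$. Therefore
$A_{e,\beta}(y')\ne0$ implies $e+l\ge0$.

The contribution of $A_{e,\beta}$ to $\hs(A)$ comes from
$z^e\theta^l\partial_{y'}^\beta$, so it carries the factor $z^{e+l}$ and is
regular at $z=0$. If $A$ is a symbol, the same argument applies to the
Poisson algebra $\C[T^*\C^m]$, with Poisson brackets in place of commutators.
\qed

\section{Adjoints of differential operators}\label{sec:adjoint}

\subsection{Result of the section}

Let $X=X_{W,m}$ with $m\ge2$. Substituting $q=\Pi(x)\omega$ and expanding in
spherical harmonics, we have
\begin{equation}\label{decomp}
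\C[X]=\bigoplus_{\ell=0}^\infty\Pi^\ell P^W\otimes\Har_\ell .
\end{equation}
We set
$$
c_\ell:=\ell+\frac{m-1}2,\qquad
\gamma_\ell:=\prod_{j=0}^{\ell-1}(\Pi,\Pi)_{c_j}>0 .
$$
We equip $\Pi^\ell P^W$ with the inner product
\begin{equation}\label{product}
\langle\Pi^\ell g,\Pi^\ell h\rangle:=\gamma_\ell\,(g,h)_{c_\ell},
\end{equation}
equip $\Har_\ell$ with that of $L^2(S^{m-1})$ for the probability measure
$d\omega$, and declare the sum \eqref{decomp} to be orthogonal. The
homogeneous components of $\C[X]$ are finite-dimensional and mutually
orthogonal. So every $A\in\D(X)$ has an adjoint $A^*$, which a priori is only
a linear map.

Let $\Lambda$ act on $\Har_\ell$ by the scalar $\ell+\frac{m-2}2$. Its square
$\Lambda^2=(\frac{m-2}2)^2-\Delta_{\Sph}$ is a differential operator. We
decompose multiplication by $\omega_i$ as $\omega_i^++\omega_i^-$, where
$\omega_i^\pm\Har_\ell\subset\Har_{\ell\pm1}$. For homogeneous $f\in P$, put
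$$
M_f(t):=\Pi^{-c_0}\circ L_f(\tfrac12+t)\circ\Pi^{c_0}.
$$

\begin{thm}\label{thm:adjoint}
{\rm 1)} For homogeneous $f\in P^W$ and $1\le i\le m$,
\begin{equation}\label{adjoints}
f^*=M_f(\Lambda),\qquad
q_i^*=\omega_i^+M_\Pi(\Lambda)+\omega_i^-M_\Pi(-\Lambda).
\end{equation}
These are differential operators on $X$, with horizontal symbols
$\bar f(\xi)$ and $\bar\Pi(\xi)\omega_i$.

{\rm 2)} If $A\in\D(X)$, then $A^*\in\D(X)$.

{\rm 3)} $\C[X]$ is a simple $\D(X)$-module.
\end{thm}

\begin{rem}[Light cone]
For $W=A_1$, the formula for $q_i^*$ is the expression of
$\partial/\partial q_i$ in polar coordinates. For $W=A_1\times A_1$,
\eqref{adjoints} gives the second order Bessel operators of \cite{HKM,KM2}.
\end{rem}

\subsection{Adjoints of the coordinate functions}

We prove 1). By \eqref{Lf}, for $g\in P^W$ and $t=c_\ell-\frac12$,
\begin{equation}\label{Mf}
M_f(t)(\Pi^\ell g)=\Pi^\ell f_{c_\ell}^\dagger g,\qquad
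M_f(-t-1)(\Pi^{\ell+1}g)=\Pi^\ell f^\dagger_{c_\ell}(\Pi g).
\end{equation}
Note that $\Lambda$ equals $t$ on $\Har_\ell$ and $t+1$ on $\Har_{\ell+1}$.
The formula for $f^*$ follows at once from the first identity.

Multiplication by $q_i$ is $\Pi\otimes\omega_i^++\Pi\otimes\omega_i^-$, and
$(\omega_i^\pm)^*=\omega_i^\mp$. By \eqref{shift}, we have
$\langle\Pi^{\ell+1}g,\Pi^{\ell+1}h\rangle=\gamma_\ell(\Pi g,\Pi h)_{c_\ell}$.
Thus, for $g,h\in P^W$,
\begin{align*}
\langle\Pi^{\ell+1}g,\Pi\cdot\Pi^\ell h\rangle
&=\gamma_\ell(\Pi^\dagger_{c_\ell}(\Pi g),h)_{c_\ell}
=\langle\Pi^\ell\,\Pi^\dagger_{c_\ell}(\Pi g),\Pi^\ell h\rangle,\\
\langle\Pi^\ell g,\Pi\cdot\Pi^{\ell+1}h\rangle
&=\gamma_\ell(\Pi^\dagger_{c_\ell}g,\Pi h)_{c_\ell}
=\langle\Pi^\ell\,\Pi^\dagger_{c_\ell}g,\Pi^{\ell+1}h\rangle .
\end{align*}
In the second line we used $\Pi^\dagger_{c_\ell}g\in\Pi P^W$. Together with
\eqref{Mf}, this proves the formula for $q_i^*$.

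The operators $\Lambda$ and $\omega_i^\pm$ are not differential operators,
but the combinations in \eqref{adjoints} are. For invariant $f$, the
polynomial $M_f(t)$ is even in $t$ by Lemma \ref{lem:shift}. Next, write
$M_\Pi(t)=M'(t^2)+tM''(t^2)$. Since
$[\Lambda^2,\omega_i^\pm]=\omega_i^\pm(1\pm2\Lambda)$, we obtain
$$
q_i^*=\omega_iM'(\Lambda^2)
+\tfrac12\bigl([\Lambda^2,\omega_i]-\omega_i\bigr)M''(\Lambda^2).
$$
So $f^*$ and $q_i^*$ are differential operators on
$\{\Pi\ne0\}\times\Sph$. They preserve $\C[X]$ by construction, and hence
belong to $\D(X)$. The principal symbol of $M_f(t)$ does not depend on $t$,
which gives the stated horizontal symbols.

\subsection{Proof of Theorem \ref{thm:adjoint} 2) and 3)}

\begin{lem}\label{lem:nilpotent}
Let $B$ be one of the operators \eqref{adjoints}. Then $\ad B$ is locally
nilpotent on $\D(X)$.
\end{lem}

\begin{proof}
The operator $B$ has degree $-d$ and horizontal order $d$ for some $d$, and
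$\hs(B)$ is a function $b(\xi,\omega)$. Let $A$ be homogeneous of degree $e$
and horizontal order $j$. Then $(\ad B)^nA$ has degree $e-nd$ and horizontal
order at most $j+nd$. Its symbol in order $j+nd$ is $(\ad b)^n\hs(A)$, where
the commutators are taken in $\D(\Sph)$. This vanishes for large $n$, because
$b$ has order zero on $\Sph$. For such $n$, the operator $(\ad B)^nA$ is zero
or has smaller level than $A$. By Corollary \ref{cor:level}, the level cannot
decrease indefinitely.
\end{proof}

Let $A\in\D(X)$. The algebra $\C[X]$ is generated by the $q_i$ and finitely
many homogeneous $f\in P^W$. If $u$ is one of these generators, then
$(\ad u^*)^nA=0$ for some $n$ by Lemma \ref{lem:nilpotent}. Taking adjoints,
we get $(\ad u)^nA^*=0$. The elements $u\otimes1-1\otimes u$ generate the
ideal of the diagonal in $X\times X$. So a power of this ideal annihilates
$A^*$, which means that $A^*$ is a differential operator. This proves 2).

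Finally, let $0\ne u\in\C[X]$, and let $v$ be its homogeneous component of
highest degree. Then $v^*u$ is a constant, and
$\langle v^*u,1\rangle=\langle v,v\rangle\ne0$. Thus $\D(X)u$ contains $1$,
and 3) follows. \qed

\section{The holomorphic semigroup and the unitary inversion operator}
\label{sec:semigroup}

\subsection{Result of the section}

In this section $W$ is a Coxeter group and $m\ge2$. We set
$$
\kappa_c:=\int_{V_\R}e^{-|x|^2/2}|\Pi|^{2c}dx,\qquad
d\mu:=\kappa_{c_0}^{-1}|\Pi|^{m-1}dx\,d\omega .
$$
Let $J_c(x,x')$ be the Bessel function of $W$, that is, the $W$-average of
the Dunkl kernel, with $J_c(0,x')=1$. Let $Z_\ell$ be the reproducing kernel
of $\Har_\ell$. For points $p,p'\in X_\R$ represented by $(x,\omega)$ and
$(x',\omega')$, define
\begin{align}
\mathcal E(p,p';\tau)&:=\sum_{\ell=0}^\infty
\frac{\bigl(\tau^N\Pi(x)\Pi(x')\bigr)^\ell}{\gamma_\ell}\,
J_{c_\ell}(x,\tau x')\,Z_\ell(\omega,\omega'),\label{series}\\
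K(p,p';t)&:=\frac{e^{-\frac12(|x|^2+|x'|^2)\coth t}}{(\sinh t)^\nu}\,
\mathcal E\Bigl(p,p';\frac1{\sinh t}\Bigr).\label{kernel}
\end{align}
Here $\operatorname{Re}t\ge0$, $t\notin\pi i\mathbb Z$, and $(\sinh t)^\nu$
is the continuous branch that is positive for $t>0$. The ring $\D(X)$ acts on
$\mathcal S:=\C[X]e^{-s/2}$.

\begin{thm}\label{thm:semigroup}
{\rm 1)} $\mathcal S$ is dense in $L^2(X_\R)$ and is spanned by
eigenfunctions of $D$. The operator $D$ is essentially self-adjoint on
$\mathcal S$, with spectrum in $-\nu-\mathbb N$, and
$$
(e^{tD}u)(p)=\int_{X_\R}K(p,p';t)\,u(p')\,d\mu(p')\qquad(u\in\mathcal S).
$$

{\rm 2)} $\F=e^{\pi i\nu/2}e^{\pi iD/2}$ is unitary,
$\F^4=\operatorname{id}$, and its kernel is $\mathcal E(p,p';-i)$.

{\rm 3)} $\F\,\D(X)\,\F^{-1}=\D(X)$ as operators on $\mathcal S$. If $u$ is
real and homogeneous of degree $d$, then $\F u\F^{-1}=i^du^*$.
\end{thm}

\begin{rem}[Light cone]
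For $W=A_1\times A_1$, Gegenbauer's addition theorem sums \eqref{series} to a
single $I$-Bessel function. Up to normalization, \eqref{kernel} is then the
kernel of \cite[Theorem A]{KM} on $\R^{m+1}$.
\end{rem}

\subsection{Proof of the integral formula}

We use the following results of Dunkl and R\"osler \cite{Du2,Ro}; see also
\cite{BKO,RV}. Let $c\ge0$ and $\Delta_c:=s_c^\dagger$.

\begin{itemize}
\item The space $P^We^{-s/2}$ is dense in $L^2(V_\R,|\Pi|^{2c}dx)^W$. The
operator $\frac12(\Delta_c-s)$ is symmetric and diagonalizable on it, with
eigenvalues in $-(\frac r2+Nc)-\mathbb N$.
\item On this space, $e^{t(\Delta_c-s)/2}$ is given by the Mehler kernel
$$
\kappa_c^{-1}(\sinh t)^{-\frac r2-Nc}\,
e^{-\frac12(|x|^2+|x'|^2)\coth t}\,J_c\Bigl(x,\frac{x'}{\sinh t}\Bigr).
$$
\item $|J_c(x,\tau x')|\le e^{|\tau||x||x'|}$, and
$\kappa_{c+1}=(\Pi,\Pi)_c\,\kappa_c$. The latter is the Macdonald identity
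for the harmonic polynomial $\Pi$.
\end{itemize}

The space $L^2(X_\R)$ is the orthogonal sum of the spaces
$$
\Pi^\ell L^2(V_\R,|\Pi|^{2c_\ell}dx)^W\otimes\Har_\ell\qquad(\ell\in\mathbb N).
$$
By \eqref{adjoints} and \eqref{Mf}, $D$ acts on the $\ell$-th summand as
$\Pi^\ell\circ\frac12(\Delta_{c_\ell}-s)\circ\Pi^{-\ell}$. Since
$\frac r2+Nc_\ell=\nu+N\ell$, the spectral statements follow.

We have $\kappa_{c_\ell}=\gamma_\ell\kappa_{c_0}$. So the Mehler kernel on
the $\ell$-th summand is exactly the $\ell$-th term of \eqref{kernel}.
Integration in polar coordinates gives
$\gamma_\ell\ge\varepsilon^{\ell+1}(N\ell)!$ for some $\varepsilon>0$, and
$|Z_\ell|\le\dim\Har_\ell$. Hence the sum of the absolute values of the terms
of \eqref{series} is at most $Ce^{C|\tau||x||x'|}$. As
$\operatorname{Re}\coth t\ge0$, we may integrate term by term against
$u\in\mathcal S$. This proves 1), and 2) is the case $t=\pi i/2$.

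\subsection{The inversion as an automorphism of $\D(X)$}

Let $E$ be the Euler operator of the grading. On each summand one has
$[s^*,s]=4(E+\nu)$, so $s$, $s^*$ and $E+\nu$ span a copy of
$\mathfrak{sl}_2$. By Lemma \ref{lem:nilpotent}, it acts locally finitely on
$\D(X)$. In particular, $\ad D$ is diagonalizable. If $[D,A]=nA$, then
$e^{tD}Ae^{-tD}=e^{nt}A$ on $\mathcal S$. Thus conjugation by $\F$ is the
automorphism $\exp(\frac{\pi i}2\ad D)$ of $\D(X)$.

A homogeneous $u\in\C[X]$ of degree $d$ commutes with $s$, so it is a highest
weight vector of weight $d$. The $\mathfrak{sl}_2$-module that it generates
is isomorphic to the one generated by $x^d$ in $\D(\C)$. There, conjugation
by the Fourier transform sends $x^d$ to $(i\partial)^d$. Therefore
$$
\F u\F^{-1}=\frac{i^d}{d!}\bigl(\tfrac12\ad s^*\bigr)^du .
$$
The right-hand side has degree $-d$, horizontal order $d$, and horizontal
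symbol $i^du(\xi,\omega)$. For real $u$, the same holds for $i^du^*$ by
Theorem \ref{thm:adjoint} 1). Their difference would have negative level, so
it vanishes by Corollary \ref{cor:level}. This proves 3). \qed

\section{Simple singularities}\label{sec:ADE}

\subsection{Result of the section}

This section proves Theorem \ref{C}. The implication (i)$\Rightarrow$(ii) is
the last step in the proof of Theorem \ref{thm:adjoint}. If (iii) fails, then
the functions vanishing at the origin form a submodule, so
(ii)$\Rightarrow$(iii). We prove (iv)$\Rightarrow$(i) in Subsection
\ref{sec:discr}. The principal symbol of an operator of negative degree has
negative degree, where $\partial/\partial y_i$ has degree $-\deg y_i$. Hence
(iii)$\Rightarrow$(iv) is a consequence of:

\begin{prop}\label{prop:nosymbol}
If $X$ is as in Theorem \ref{C} and is not a simple singularity, then $X$ has
no nonzero symbol of negative degree.
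\end{prop}

We recall from \cite{AGV} that a hypersurface in class (a) is a simple
singularity if and only if $w_1+w_2>\frac12$. In that case a graded change of
coordinates brings $g$ to its normal form. A hypersurface in class (b) either
belongs to class (a), or has at least three exponents $a_i\ge3$ and is not
simple.

\subsection{Simple singularities as discriminant cones}\label{sec:discr}

The normal forms are, up to a graded change of coordinates, the discriminants
of the following reflection groups of rank two \cite{Ba}. All their
reflections have order two.
$$
\begin{array}{c|ccccc}
W&G(n,n,2)&G(2n,n,2)&G_{12}&G_{13}&G_{22}\\ \hline
\delta&y_1^2-y_2^n&y_2(y_1^2-y_2^n)&y_1^3-y_2^4&y_1(y_1^2-y_2^3)&y_1^3-y_2^5\\
\text{type}&A_{n-1}&D_{n+2}&E_6&E_7&E_8
\end{array}
$$
So for $m\ge2$, (iv)$\Rightarrow$(i) follows from Theorem \ref{A}. For $m=1$,
we have $X=V/\Gamma$, where $\Gamma=\ker(\sgn)$ contains no reflections. Then
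$\D(X)=\D(V)^\Gamma$ \cite{Ka}, and the form $(\ ,\ )_0$ satisfies (i).

\subsection{Surfaces and their suspensions}

\begin{lem}\label{lem:surface}
Let $Y\subset\C^3$ be a weighted homogeneous surface with an isolated
singularity. If the weights of the variables add up to at most $1$, then $Y$
has no nonzero symbol of negative degree.
\end{lem}

\begin{proof}
This is a form of the argument of \cite{BGG}. Let $\sigma\ne0$ be a
homogeneous symbol, of order $j$ along the fibres. The Euler vector field is
nowhere zero on $Y_\reg$ and has degree $0$. After dividing $\sigma$ by a
power of it, we may assume that $\sigma$ does not vanish identically on its
annihilator. This line bundle is spanned by the contraction $\beta$ of the
Euler field with the Poincar\'e residue form. The degree of $\beta$ is the
sum of the weights minus $1$, so $\deg\beta\le0$. Now $\sigma(\beta)$ is a
nonzero regular function on the normal surface $Y$. Hence
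$\deg\sigma+j\deg\beta\ge0$, and $\deg\sigma\ge0$.
\end{proof}

\begin{lem}\label{lem:suspension}
Let $g$ be reduced and weighted homogeneous, and $m\ge1$. If
$\{q\cdot q=g\}$ has a nonzero symbol of negative degree, then so does
$\{z^2=g\}$.
\end{lem}

\begin{proof}
For $m\ge2$, evaluate the horizontal symbol at a general point of $T^*\Sph$.
The result is a symbol by Proposition \ref{prop:regular}. Its degree is
unchanged, because the scaling acts trivially on $\Sph$.
\end{proof}

These two lemmas prove Proposition \ref{prop:nosymbol} for class (a).

\subsection{The suspension of a cubic cone}\label{sec:cubic}

\begin{lem}\label{lem:cubic}
Let $g(y_1,y_2,y_3)$ be a smooth cubic form. Then $Y=\{z^2=g\}$ has no
nonzero symbol of negative degree.
\end{lem}

\begin{proof}
Suppose that $\sigma$ is such a symbol. Multiplying it by its image under
$z\mapsto-z$, we may assume that it is invariant. Evaluating it on the
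regular covectors $\xi\cdot dy$, we then get a polynomial $\sigma(y,\xi)$. We
may take it of bidegree $(e,j)$ with $e<j$.

The Euler field has the symbol $\langle y,\xi\rangle$. After dividing by a
power of it, we may assume that $\sigma$ is not identically zero on its
annihilator $\mathcal Z\subset T^*Y_\reg$. Let $F(\xi)$ be the sextic
equation of the curve dual to $\{g=0\}$. The ideal
$(\langle y,\xi\rangle,F)$ is prime. So on $\mathcal Z$ we can write
$\sigma=F^l\sigma'$, where $\sigma'$ is a polynomial of bidegree $(e,j-6l)$
that does not vanish identically on $\{\langle y,\xi\rangle=F=0\}$.

\emph{Step 1: $z^{-4l}\sigma'$ is regular on $\mathcal Z$.} It suffices to
show that $F$ has a pole of order at least $4$ along the irreducible divisor
$\{z=0\}$ of $\mathcal Z$. Near a general point $y_0$ of $\{g=0\}$, choose
holomorphic vectors $\eta(y)$ and $\rho(y)$ such that
$\langle y,\eta\rangle=0$, $\langle y,\rho\rangle=1$, and $\eta(y_0)$ is not
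proportional to $\nabla g(y_0)$. Put $\zeta:=\nabla g-3g\rho$. Then
$$
\eta\cdot dy\qquad\text{and}\qquad z^{-1}\zeta\cdot dy=2\,dz-3z\,\rho\cdot dy
$$
form a regular frame of $\mathcal Z$. The pencil of lines through $y_0$ meets
the dual curve with multiplicity exactly two at the tangent line
$\nabla g(y_0)$. Hence the coefficient of $a^4b^2$ in $F(a\zeta+b\eta)$ is
nonzero at $y_0$. The same coefficient of $F(az^{-1}\zeta+b\eta)$ is
therefore $z^{-4}$ times a unit, as required.

\emph{Step 2: restriction to a tangent line.} Let $\xi$ be a general point of
$\{F=0\}$. On the plane $\xi^\perp$ we have $g=\lambda_1^2\lambda_2$ with
independent linear forms $\lambda_1,\lambda_2$, and $\sigma'(\cdot,\xi)$ is a
nonzero binary form of degree $e$. We apply Step 1 over this plane, near the
two lines $\lambda_i=0$ and away from the origin.

Near $\lambda_2=0$, we have $|z|\asymp|\lambda_2|^{1/2}$, and the covector
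$\xi\cdot dy\in\mathcal Z$ is bounded. So $\lambda_2^{2l}$ divides
$\sigma'(\cdot,\xi)$.

Near $\lambda_1=0$, we have $|z|\asymp|\lambda_1|$. Moreover, $\xi$ is a
constant multiple of $\nabla g$ up to $O(\lambda_1)$, locally after
normalizing $\lambda_2=1$. Since $\nabla g\cdot dy=2z\,dz$, the covector
$\lambda_1^{-1}\xi\cdot dy\in\mathcal Z$ is bounded. So
$\sigma'(\cdot,\xi)$ is divisible by $\lambda_1^{(j-6l)+4l}$.

Adding the two multiplicities gives $e\ge j$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nosymbol} for class (b)}

Write $X_a:=\{\sum_{i=1}^ny_i^{a_i}=0\}$, where $n\ge3$.

\begin{lem}\label{lem:monotone}
Suppose $2\le b_i\le a_i$ for all $i$. If $X_a$ has a nonzero symbol of
negative degree, then so does $X_b$.
\end{lem}

\begin{proof}
The functions $u_i=y_i^{a_i}$ make $X_a$ a Galois covering of
$U:=\{\sum u_i=0\}$, branched along the hyperplanes $u_i=0$. The product of
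the Galois conjugates of the given symbol descends to a nonzero symbol
$\sigma$ of negative degree on the complement of these hyperplanes.

Near a general point of $u_i=0$, take $u_i$ as one of the coordinates, with
conjugate momentum $p$. On $X_a$ we have $p=a_i^{-1}y_i^{1-a_i}\eta$, where
$\eta$ is conjugate to $y_i$. So the pull-back of $\sigma$ is regular there
if and only if every monomial $u_i^\alpha p^\beta$ in its expansion satisfies
$$
\alpha\ge\Bigl(1-\frac1{a_i}\Bigr)\beta .
$$
This condition becomes weaker when $a_i$ is replaced by $b_i$. Hence the
pull-back of $\sigma$ to $X_b$ is regular outside codimension two, and is a
symbol on $X_b$.
\end{proof}

It remains to treat $X_a$ when at least three exponents are $\ge3$. By Lemma
\ref{lem:monotone}, we may assume $a=(2,\dots,2,3,3,3)$. If $n=3$, then Lemma
\ref{lem:surface} applies. If $n\ge4$, then Lemma \ref{lem:suspension}
reduces the claim to Lemma \ref{lem:cubic}. This proves Proposition
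\ref{prop:nosymbol}, and with it Theorem \ref{C}. \qed

\end{document}
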